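\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Hypersurfaces in Grassmannians]{The rationality of moduli spaces of hypersurfaces in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08, Secondary 14L30, 14M15, 15A75}
\keywords{rationality, Grassmannian, alternating form, line complex}

\begin{abstract}
We prove that the moduli space of degree $c$ hypersurfaces in the Grassmannian $G(d,n)$, $2\le d\le n/2$, is rational when $cd$ is even and prime to $n$, except possibly for quadric sections with $n\equiv1\ (d)$.
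\end{abstract}

\maketitle

\section{Introduction}

Let $G(d,n)$ be the Grassmannian of $d$-planes in $\C^n$, where $2\le d\le n/2$. A \emph{hypersurface of degree $c$} in $G(d,n)$ is a member of $|\OO(c)|$. We are concerned with the moduli space
\[
\M_c(d,n)=|\OO_{G(d,n)}(c)|/\PGL_n .
\]
When $cd$ is prime to $n$, this space is stably rational, and Bogomolov, B\"ohning and Graf von Bothmer \cite{BBB} bound the number of extra variables linearly in $n$. As far as we know, for $n\ge5$ rationality itself has been available only when $\M_c(d,n)$ is a point and for trivectors in nine variables \cite{VE}. We show that no extra variable is needed when $cd$ is even, leaving aside one series of quadrics.

\begin{maintheorem}
Let $2\le d\le n/2$, and assume that $cd$ is even and prime to $n$. If $c=2$, assume also that $n\not\equiv1\ (d)$. Then $\M_c(d,n)$ is rational.
\end{maintheorem}

For $c=1$ this says that alternating forms of even degree $d$ in $n>2d$ variables have a rational field of invariants whenever $(d,n)=1$. For example, this holds for $4$-forms in any odd number $n\ge9$ of variables. For $d=2$ it gives the rationality of the moduli of line complexes of any degree $c\ge3$ in $\PP^{n-1}$, where $n\ge5$ is prime to $2c$.

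The theorem belongs to the rationality problem for linear quotients of connected groups (see \cite{Do}, \cite{Bo}). The closest earlier results concern hypersurfaces in $\PP^1$ (Katsylo and Bogomolov \cite{Ka}, \cite{BK}) and in $\PP^2$ (Shepherd-Barron \cite{SB}, and B\"ohning, Graf von Bothmer and Kr\"oker \cite{BB}, \cite{BBK}). There the group is fixed, while here its rank is unbounded and the degree may be as small as $1$. Our method says nothing when $cd$ is odd or has a common factor with $n$, and we do not know the answer for the excluded quadrics.

Let $V$ be a vector space of dimension $n$, and let $A_k(V)$ be the irreducible $\GL(V)$-representation whose Young diagram is the rectangle with $k$ rows and $c$ columns. By the Borel--Weil theorem, $A_d(V)$ is the space of sections of $\OO(c)$ on $G(d,V^\vee)$. Write
\[
n=md+r,\qquad m\ge2,\quad 0<r<d .
\]
If $c=1$ then $r$ is odd, so the excluded case is $cr=2$. Thus what we have to prove is the following.

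\begin{theorem}\label{main}
If $cd$ is even and prime to $n$, and $cr\ne2$, then $\PP A_d(V)/\PGL(V)$ is rational.
\end{theorem}

The sum of the $A_k(V)$ is an algebra, and we fiber $A_d(V)$ by the covariant
\[
A_d(V)\to A_{md}(V),\qquad f\mapsto f^m,
\]
whose target is dual to the smaller representation $A_r(V)$. Once a basis of $V$ is chosen, the equations of a fiber fall into groups which can be solved one after another by linear algebra. This is an iterated form of Shepherd-Barron's method of covariants \cite{SB}, in which a single projection makes the equations linear.

Two things are needed for this to work. First, the successive linear systems must have maximal rank. We deduce this from a Lefschetz property of the algebra. Second, the basis must be chosen equivariantly. In general $f^m$ does not provide one, because $r$ need not be prime to $n$. We therefore also attach to $f$ a point of $\PP V$. As in the double bundle method \cite{BK}, it is the kernel of a linear map depending on $f$, and we choose this map so that the new equations fit into the elimination.

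In \S\ref{sec:alg} we prove the Lefschetz property and describe the elimination. In \S\ref{sec:slice} we construct the stably rational varieties over which the equations are solved. Theorem \ref{main} is proved in \S\ref{sec:proof}.

The ground field is $\C$. Quotients are taken up to birational equivalence, which is denoted by $\sim$. An action is \emph{almost free} if a general point has trivial stabilizer.

\section{Exterior products}\label{sec:alg}

\subsection{The algebra $A(V)$}

Fix $c\ge1$. We give $(\Lambda V)^{\otimes c}$ the factorwise product, with no additional signs. For $w\in\Lambda^kV$ put $w^{[c]}=w\otimes\cdots\otimes w$. Then $A_k(V)$ is the span of the $w^{[c]}$ with $w$ decomposable. Its dual is the space of polynomial functions of degree $c$ on the cone of decomposable $k$-vectors. Since
\[
w^{[c]}\cdot z^{[c]}=(w\wedge z)^{[c]},
\]
the sum $A(V)=\bigoplus_kA_k(V)$ is a subalgebra, and $A_d(V)$ is central when $cd$ is even. For $c=1$ this is the exterior algebra. For $c=2$ it is the algebra of double forms satisfying the Bianchi identity \cite{Ku}.

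The product $A_k(V)\times A_{n-k}(V)\to A_n(V)\simeq\C$ is a nonzero invariant pairing of irreducible $\SL(V)$-representations, so it is perfect. If $U\subset V$ is a hyperplane, every $(k+1)$-plane of $V$ contains a $k$-plane of $U$. Hence
\begin{equation}\label{eq:pieri}
A_{k+1}(V)=A_k(U)\cdot A_1(V).
\end{equation}

A splitting $V=\C e\oplus U$ grades $A(V)$ by the \emph{$e$-degree}, which lies between $0$ and $c$. The part of $e$-degree $0$ is $A(U)$, and the part of $e$-degree $c$ is $e^{[c]}A(U)$. For $x\in V$ and $h\in A_k(V)$ we write
\[
x\wedge h=(x\otimes1\otimes\cdots\otimes1)\,h\ \in\ \Lambda^{k+1}V\otimes(\Lambda^kV)^{\otimes(c-1)}.
\]
As $h$ is symmetric in the $c$ factors, we have
\begin{equation}\label{eq:top}
e\wedge h=0\iff h\in e^{[c]}A(U).
\end{equation}

\subsection{A Lefschetz property}

\begin{proposition}\label{lefschetz}
Assume that $cd$ is even. Let $p,l\ge0$, and let $U\subset V$ be a subspace of dimension $\ge2p+ld$. For general $f\in A_d(U)$, multiplication by $f^l$ is injective on $A_p(V)$, and it maps $A_{n-p-ld}(V)$ onto $A_{n-p}(V)$.
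\end{proposition}

For $c=1$ this follows from the hard Lefschetz theorem for a symplectic vector space. For even $c$ it is a form of the injectivity of the Radon transform between real Grassmannians (see Grinberg \cite{Gr}). We give a proof for all $c$ by evaluating an integral on a highest weight vector, as is usual for such transforms.

\begin{proof}
The two assertions are dual to each other and are open conditions on $f$, so it is enough to find one $f$. By \eqref{eq:pieri}, the second assertion for a hyperplane of $V$ implies it for $V$. We may thus assume that $U=V$, $n=2p+ld$ and $l\ge1$.

We take a nondegenerate bilinear form $\beta$ and an antilinear map $J$ on $V$ with
\[
\beta(Ju,Jv)=\overline{\beta(u,v)},\qquad \beta(u,Ju)>0\quad(u\ne0).
\]
If $c$ is even, we choose $\beta$ symmetric and $J^2=1$. If $c$ is odd, so that $d$ and $n$ are even, we choose $\beta$ alternating and $J^2=-1$. In the latter case we assume for the moment that $p$ is even. Let $H$ be $\mathrm{SO}(\beta)$ or $\mathrm{Sp}(\beta)$ respectively, and let $K\subset H$ be the compact form that commutes with $J$.

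Call a sequence $u_1,\dots,u_k$ \emph{adapted} if $Ju_a=u_a$ for all $a$ (resp.\ if $k$ is even and $u_{2a}=Ju_{2a-1}$ for all $a$). Two adapted bases of a subspace differ by a matrix of real (resp.\ positive) determinant. Hence the Gram matrix of an independent adapted sequence has positive determinant (resp.\ Pfaffian). For the same reason we can identify $\Lambda^nV$ with $\C$ so that $(u_1\wedge\cdots\wedge u_n)^c\ge0$ for all adapted sequences.

Let $z$ be the wedge product of an independent adapted sequence of length $d$, and put
\[
f=\int_K(gz)^{[c]}\,dg\in A_d(V).
\]
This element is $H$-invariant. The transpose of $f^l\colon A_p(V)\to A_{n-p}(V)$ sends a polynomial $P$ on decomposable $(n-p)$-vectors to
\begin{equation}\label{eq:radon}
P^\flat(w)=\int_{K^l}P(g_1z\wedge\cdots\wedge g_lz\wedge w)\,dg_1\cdots dg_l .
\end{equation}
We have to show that $P\mapsto P^\flat$ is injective.

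Choose independent adapted sequences $u_1,\dots,u_p$ and $v_1,\dots,v_p$ which are orthogonal to each other and have the same Gram matrix. The vectors $\varepsilon_a=v_a+\sqrt{-1}\,u_a$ span an isotropic subspace $L$. Write $V=L\oplus V_0\oplus L'$, with $L'$ isotropic and $V_0=(L\oplus L')^\perp$. Let $H_u$ be the unipotent radical of the stabilizer of $L$ in $H$.

For a decomposable $(n-p)$-vector $y$, representing a subspace $Y$, put
\[
\Delta(y)=\varepsilon_1\wedge\cdots\wedge\varepsilon_p\wedge y\in\C .
\]
If $\Delta(y)\ne0$, then $Y^\perp$ has a unique basis $x_1,\dots,x_p$ with $\beta(x_a,\varepsilon_b)=\delta_{ab}$. Let $\Gamma(Y)$ be its Gram matrix. By an element of $H_u$ we can remove the $V_0$-components of the $x_a$. We can then change the matrix of their $L$-components by any alternating (resp.\ symmetric) matrix, and what remains of that matrix is equivalent to $\Gamma(Y)$. So the fibers of $\Gamma$ are the $H_u$-orbits, and $\Gamma$ has a section over the space of all symmetric (resp.\ alternating) $p\times p$ matrices.

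The kernel of $P\mapsto P^\flat$ is an $H$-module. If it is nonzero, it contains an $H_u$-invariant $P\ne0$ which is an eigenvector of a triangular subgroup of $\GL(L)$. Then $P=\Delta^c\cdot Q(\Gamma)$, where $Q$ is a highest weight vector in the polynomial ring of symmetric (resp.\ alternating) matrices. Such a vector is a scalar multiple of a monomial in the leading principal minors (resp.\ Pfaffians) \cite[\S5.7]{GW}. We normalize the scalar to be $1$.

Now take $w=u_1\wedge\cdots\wedge u_p$ and $y=g_1z\wedge\cdots\wedge g_lz\wedge w$. Then $\Delta(y)=v_1\wedge\cdots\wedge v_p\wedge y$, so $\Delta(y)^c\ge0$. This is a real analytic function on the connected group $K^l$. It is not identically zero, since $K$ is transitive on the $J$-stable $d$-planes. Hence it is positive almost everywhere.

Where it is positive, $Y^\perp$ is $J$-stable and orthogonal to the $u_a$. Therefore $\beta(x_a,v_b)=\delta_{ab}$, which forces $x_1,\dots,x_p$ to be adapted. It follows that $Q(\Gamma(Y))>0$. Thus the integrand in \eqref{eq:radon} is positive almost everywhere, contradicting $P^\flat=0$.

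There remains the case where $c$ and $p$ are odd. Add a hyperbolic plane to obtain $V^+=V\oplus\langle e,e'\rangle$, and let $f_+\in A_d(V^+)$ be the invariant element constructed above for $p+1$. It is fixed by $(e,e')\mapsto(te,t^{-1}e')$, so its component $f$ of $e$-degree $0$ lies in $A_d(V)$. For $0\ne h\in A_p(V)$ we have $e^{[c]}f^lh=f_+^le^{[c]}h\ne0$, whence $f^lh\ne0$.
\end{proof}

\subsection{Triangular systems}

Let $S$ be an irreducible variety, and let $E_1,\dots,E_{k+1}$ and $R_1,\dots,R_k$ be vector spaces. By a \emph{triangular system} over $S$ we mean morphisms
\[
\Phi_i\colon S\times E_i\times E_{i+1}\times\cdots\times E_{k+1}\to R_i\qquad(1\le i\le k)
\]
such that $\Phi_i$ is affine-linear in the variable from $E_i$. A common zero in $S\times E_1\times\cdots\times E_{k+1}$ is called \emph{regular} if all the linear parts $E_i\to R_i$ are surjective there. The regular zeros form an open subset $Z$ of the set of all zeros.

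\begin{lemma}\label{triangular}
Suppose that $Z\ne\emptyset$. Then $Z$ is irreducible and dominates $S$. If $Z$ is preserved by an action of $\C^\times$ which is trivial on $S$ and scalar on each $E_i$, then $Z/\C^\times\sim S\times\PP^D$ for some $D$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the set of regular zeros of $\Phi_i,\dots,\Phi_k$, with $Z_{k+1}=S\times E_{k+1}$. Then $Z_i$ is a bundle of affine spaces over a nonempty open subset of $Z_{i+1}$. Suitable linear forms on $E_i$ give coordinates on its generic fiber. By descending induction, $Z=Z_1$ is irreducible, and $\C(Z)$ is generated over $\C(S)$ by algebraically independent eigenvectors of $\C^\times$. A basis of the lattice of invariant monomials in them generates $\C(Z)^{\C^\times}$ over $\C(S)$.
\end{proof}

\section{Some stably rational slices}\label{sec:slice}

We use two known results. The first is the no-name lemma (see \cite{BK}, \cite{Do}).

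\begin{lemma}\label{noname}
Let a linear algebraic group $G$ act almost freely on an irreducible variety $X$. Then every $G$-linearized vector bundle on $X$ has a basis of invariant sections over a dense invariant open set.
\end{lemma}

In particular, at a general point of $X$ we may prescribe the value of an invariant section. The second result is part of the classification of generic stabilizers (see \cite{GL}, which includes the actions on projective spaces).

\begin{lemma}\label{free}
Let $n\ge5$ and $1\le k\le n/2$. Suppose that $ck\ge3$, and that $n\ge10$ if $c=1$. Then $\PGL(V)$ acts almost freely on $\PP A_k(V)$ and on its dual $\PP A_{n-k}(V)$.
\end{lemma}

Fix a basis $e_1,\dots,e_n$ of $V$ and put $G=\PGL(V)$.

\begin{proposition}\label{slice}
Suppose that $G$ acts almost freely on $Y=\PP A_k(V)$. Through a general point $y_0\in Y$ there passes a locally closed irreducible subvariety $S\subset Y$ such that
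\[
G\times S\to Y\times\PP V,\qquad(g,s)\mapsto(gs,[ge_1]),
\]
is an open immersion. For any such $S$, the product $S\times\PP^D$ is rational when $D\ge\binom{n-1}{2}$.
\end{proposition}

\begin{proof}
The bundle $V\otimes\OO_{\PP V}(1)$ on $Y\times\PP V$ is $G$-linearized, and its tautological section $s_1$ is invariant. By Lemma \ref{noname} there are invariant rational sections $s_2,\dots,s_n$ such that $(s_1,\dots,s_n)$ is proportional to $(e_1,\dots,e_n)$ at $(y_0,[e_1])$. On the open set where they form a basis, $e_i\mapsto s_i$ defines an equivariant morphism to $G$. Its fiber over $1$ has the form $S\times\{[e_1]\}$, and this $S$ has the required property.

Let $\mathrm{Fl}(V)$ be the variety of complete flags, and $B\subset\GL(V)$ a Borel subgroup. Then
\[
S\times\mathrm{Fl}(V/\C e_1)\sim(Y\times\mathrm{Fl}(V))/G\sim A_k(V)/B .
\]
The quotient of a vector space by a group of triangular matrices is rational \cite{Mi}. Since $\mathrm{Fl}(V/\C e_1)$ is rational of dimension $\binom{n-1}{2}$, the second assertion follows.
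\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $\M=\PP A_d(V)/\PGL(V)$. We have either $cr\ge3$ or $c=r=1$. In the latter case $\M$ is a point if $d=2$, and $(d,n)=(4,9)$ is treated separately in \S\ref{ssec:nine}. In all other cases the argument has four steps.
\begin{enumerate}
\item We divide the variables into blocks, and check that certain linear maps have maximal rank at a general point.
\item We use Lemma \ref{noname} to construct a covariant point.
\item By Proposition \ref{slice}, $\M$ becomes birational to the set of regular zeros of a triangular system over $S$, modulo scalars.
\item Lemma \ref{triangular} gives $\M\sim S\times\PP^D$, and we check that $D$ is large enough.
\end{enumerate}

\subsection{The case $cr\ge3$}\label{ssec:general}

Put $E=A_d(V)$ and $R=A_{md}(V)$. Note that $c(d-1)\ge3$, and that $n\ge2d+3\ge11$ if $c=1$. By Lemma \ref{free}, $G$ acts almost freely on $\PP R$.

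Choose an integer $t$ with $1+cdt\equiv0\ (n)$. If $m$ divides $t$, then $m$ is prime to $n$, and so $m$ does not divide $t+n$. Hence there are integers $j$ and $q$ with
\begin{equation}\label{eq:j}
1+cd(j+qm)\equiv0\ (n),\qquad1\le j\le m-1 .
\end{equation}
We set $W=\Lambda^{jd+1}V\otimes(\Lambda^{jd}V)^{\otimes(c-1)}$, so that $x\wedge f^j\in W$ for $x\in V$ and $f\in E$.

The basis $e_1,\dots,e_n$ decomposes $A(V)$ into weight spaces, with weights $\mu\in[0,c]^n$. Put
\[
t_1=t_2=c,\qquad t_i=\lfloor c/2\rfloor+1\quad(3\le i\le n).
\]
The weight spaces with $\mu_i\ge t_i$ span an ideal $I_i$. Since $2t_i>c$, we have $I_i^2=0$.

Let $E_i\subset E$ and $R_i\subset R$ be the sums of the weight spaces for which $i$ is the smallest index with $\mu_i\ge t_i$. Let $E'$ be the sum of the remaining weight spaces of $E$. There are no remaining weights in $R$, because such a weight would satisfy
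\[
cr=\sum_i(c-\mu_i)>(n-2)c/2\ge cr .
\]
Thus $R=R_1\oplus\cdots\oplus R_n$. We denote the projections by $\pi_i\colon R\to R_i$.

\begin{lemma}\label{count}
We have $\dim E_2-\dim R_2\ge n$ and $\dim E-\dim R\ge\binom n2$.
\end{lemma}

\begin{proof}
Put $a(k,N)=\dim A_k(\C^N)=a(N-k,N)$. For $1\le k\le N/2$, Weyl's dimension formula gives
\begin{equation}\label{eq:weyl}
\frac{a(k,N)}{a(k-1,N)}=\prod_{i=k}^{N-k}\frac{c+i}{i},\qquad
\frac{a(k,N)}{a(k,N-1)}=\prod_{i=N-k}^{N-1}\frac{c+i}{i}.
\end{equation}
Hence both $a(k,N)$ and $a(k,N)-a(k,N-1)$ increase with $k$ in this range. The first ratio in \eqref{eq:weyl} is at least $1+4/k$ if $c\ge2$ and $N\ge2k+1$, or if $c=1$ and $N\ge2k+3$. This applies to $(k,N)=(d,n)$ and $(d-1,n-2)$.

We have $\dim E_2=a(d-1,n-1)-a(d-2,n-2)$ and
\[
\dim R_2=a(r,n-1)-a(r,n-2)\le a(d-1,n-1)-a(d-1,n-2).
\]
So $\dim E_2-\dim R_2\ge a(d-1,n-2)-a(d-2,n-2)$. If $d=2$, then $c\ge3$, and the right side is at least $\binom n3-1\ge n$. If $d\ge3$, it is at least
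\[
\frac4{d-1}\,a(d-2,n-2)\ge\frac8{n-3}\binom{n-2}2\ge n .
\]
Finally, $c(d-1)\ge3$ implies $a(d-1,n)\ge\binom n3$. Therefore
\[
\dim E-\dim R\ge a(d,n)-a(d-1,n)\ge\frac8{n-1}\binom n3\ge\binom n2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{rank}
For general $f\in E$ the following hold.
\begin{enumerate}
\item[(i)] The map $E_i\to R_i$, $b\mapsto\pi_i(bf^{m-1})$, is surjective for every $i$.
\item[(ii)] The map $E_2\to W$, $b\mapsto e_1\wedge bf^{j-1}$, is injective.
\item[(iii)] The map $V\to W$, $x\mapsto x\wedge f^j$, is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are open, so we may test each of them on a different $f$. Let $U_i$ be the span of the $e_k$ with $k\ne i$.

(i) Take a general $f\in A_d(U_i)$. Since $r\le d-1$, we have $\dim U_i\ge2r+(m-1)d$. So $f^{m-1}E=R$ by Proposition \ref{lefschetz}. Multiplication by $f$ preserves the $e_i$-degree, hence $f^{m-1}(E\cap I_i)=R\cap I_i$. Reducing modulo the ideal $I_1+\cdots+I_{i-1}$ gives the assertion.

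(ii) Take a general $f\in A_d(U_1\cap U_2)$. A nonzero $b\in E_2$ has the form $e_2^{[c]}h$, where $h\in A_{d-1}(U_2)$ has no component of $e_1$-degree $c$. We have $n-2\ge2(d-1)+(j-1)d$, so $hf^{j-1}\ne0$ by Proposition \ref{lefschetz}. Then $bf^{j-1}$ is nonzero and has no component of $e_1$-degree $c$. Now apply \eqref{eq:top}.

(iii) If $x\wedge f^j=0$, then $x^{[c]}f^j=0$. Since $n\ge2+jd$, Proposition \ref{lefschetz} shows that $x=0$.
\end{proof}

Fix a general $f_0\in E$. The proof of (i) shows that $f\mapsto f^m$ has surjective differential at some point, so $y_0=[f_0^m]$ is a general point of $\PP R$.

Let $W_1\subset W$ be the image, under the map in (ii), of the kernel of the map $E_2\to R_2$ in (i), both taken at $f_0$. Let $W_2=V\wedge f_0^j$. By Lemmas \ref{count} and \ref{rank}, both spaces have dimension at least $n$. We can therefore find a linear map $\theta_0\colon W\to\C^{n-1}$ with
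\begin{equation}\label{eq:theta}
\theta_0(e_1\wedge f_0^j)=0,\qquad\theta_0(W_1)=\theta_0(W_2)=\C^{n-1}.
\end{equation}

By \eqref{eq:j}, the center of $\SL(V)$ acts trivially on the bundle
\[
\operatorname{Hom}(W,\C^{n-1})\otimes\OO_{\PP R}(q).
\]
This bundle is thus $G$-linearized, and by Lemma \ref{noname} it has an invariant rational section $\theta$ whose value at $y_0$ is a nonzero multiple of $\theta_0$. We define
\[
\Psi\colon\PP E\dashrightarrow\PP R\times\PP V,\qquad
[f]\mapsto\Bigl([f^m],\ \operatorname{Ker}\bigl(x\mapsto\theta_{[f^m]}(x\wedge f^j)\bigr)\Bigr).
\]
We regard $\Psi$ as an equivariant morphism on the open set where $f^m\ne0$, $\theta$ is regular at $[f^m]$, and the displayed linear map has rank $n-1$. By \eqref{eq:theta}, this set contains $[f_0]$, and $\Psi([f_0])=(y_0,[e_1])$.

Take $S\ni y_0$ as in Proposition \ref{slice}. After shrinking $S$, we represent its points $s$ by vectors $\varphi_s\in R$, and the values of $\theta$ by maps $\theta_s\colon W\to\C^{n-1}$, both regular in $s$. We arrange that $\varphi_{y_0}=f_0^m$. Put $X=\Psi^{-1}(S\times\{[e_1]\})$. Then $G\times X$ is isomorphic to a nonempty open subset of $\PP E$. So $X$ is irreducible and $\M\sim X$.

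Consider the equations
\begin{equation}\label{eq:system}
f^m=\lambda\varphi_s,\qquad\theta_s(e_1\wedge f^j)=0
\end{equation}
in $(s,f,\lambda)\in S\times E\times\C$. The variety $X$ is the quotient of an open subset of their zero set by $(f,\lambda)\mapsto(\alpha f,\alpha^m\lambda)$. Put $E_{n+1}=E'\times\C$, and group the equations as
\[
\Phi_i=\pi_i(f^m-\lambda\varphi_s)\quad(i\ne2),\qquad
\Phi_2=\bigl(\pi_2(f^m-\lambda\varphi_s),\ \theta_s(e_1\wedge f^j)\bigr).
\]
The projection $\pi_i$ kills $R\cap I_k$ for $k<i$, and $e_1\wedge I_1=0$. Hence $\Phi_i$ does not involve $E_1,\dots,E_{i-1}$. Since $I_i^2=0$, we have
\[
(f+b)^l=f^l+l\,bf^{l-1}\qquad(b\in E_i,\ l\ge1).
\]
Hence $\Phi_i$ is affine-linear in $E_i$, and the system is triangular.

The zero $(y_0,f_0,1)$ is regular. For $i\ne2$ this is Lemma \ref{rank} (i). For $i=2$ it follows from Lemma \ref{rank} (i) together with $\theta_0(W_1)=\C^{n-1}$. The proof of Lemma \ref{triangular} applies with eigenvector coordinates on the two factors of $E_{n+1}$, and it gives
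\[
\M\sim X\sim S\times\PP^D,\qquad D=\dim E-\dim R-(n-1).
\]
By Lemma \ref{count} we have $D\ge\binom{n-1}2$. So $\M$ is rational by Proposition \ref{slice}.

\subsection{The case $c=r=1$}\label{ssec:one}

Here $d\ge4$ is even, and $[f^m]$ is a hyperplane of $V$. Put $N=md$ and write $V=U\oplus\C x$ with $\dim U=N$. For $f=g+x\wedge h$, where $g\in\Lambda^dU$ and $h\in\Lambda^{d-1}U$, we have $f^m=g^m+m\,x\wedge hg^{m-1}$. So the fiber over the hyperplane $U$ is
\[
F=\{(h,g)\mid hg^{m-1}=0,\ g^m\ne0\}.
\]
Then $\M\sim F/P$, where $P\subset\GL(V)$ is the stabilizer of $U$. As $P$ is connected, $F$ is irreducible. The action of $P$ is generated by $\GL(U)$, the independent scalings of $g$ and $h$, and the translations $g\mapsto g+u\wedge h$ with $u\in U$.

In the rest of this subsection we assume that $(d,n)\ne(4,9)$, so that $N\ge12$. Let $e_1,\dots,e_N$ be a basis of $U$.

\begin{lemma}\label{star}
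A general point $(h,g)\in F$ satisfies
\begin{equation}\label{eq:star}
e_1\wedge v\wedge hg^{m-2}\ne0\qquad\text{for all }v\in U\setminus\C e_1 .
\end{equation}
The projection $F\to\Lambda^{d-1}U$ is dominant.
\end{lemma}

\begin{proof}
The condition is open, so we need only one point. Take $g=\omega^{d/2}$ with $\omega\in\Lambda^2U$ nondegenerate. For a plane $\Pi=\langle e_1,v\rangle$, the map $h\mapsto e_1\wedge v\wedge hg^{m-2}$ has the same rank as multiplication by $\bar\omega^{N/2-d}$ on $\Lambda^{d-1}(U/\Pi)$. Here $\bar\omega$ is the image of $\omega$, and it has rank $N-2$ or $N-4$.

In the first case this multiplication is injective by hard Lefschetz. In the second case write $U/\Pi=U'\oplus\C^2$ with $\bar\omega\in\Lambda^2U'$. Then it is injective on $\Lambda^{d-2}U'\otimes\C^2$. In both cases the rank is at least $2\binom{N-4}{d-2}\ge2N$.

The $h$ with $hg^{m-1}=0$ form a subspace of codimension at most $N$. So each $\Pi$ imposes at least $N$ conditions on this subspace. The planes $\Pi$ form a $\PP^{N-2}$, hence a general $h$ in the subspace satisfies \eqref{eq:star}.

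By \eqref{eq:star}, no nonzero vector of $U$ annihilates $hg^{m-2}$. Dually, the derivative of $hg^{m-1}\in\Lambda^{N-1}U$ with respect to $g$ is surjective. This proves the dominance.
\end{proof}

Fix a general $(h_0,g_0)\in F$. Let $E_1\subset\Lambda^dU$ be spanned by the monomials containing $e_1$, let $E_2$ be spanned by those containing $e_2$ but not $e_1$, and let $E_3$ be spanned by the others. By \eqref{eq:star} and duality, the maps
\begin{equation}\label{eq:blocks}
\begin{aligned}
E_1&\to e_1\wedge\Lambda^{N-2}U,&b&\mapsto bh_0g_0^{m-2},\\
E_2&\to\Lambda^NU,&b&\mapsto e_1\wedge bh_0g_0^{m-2}
\end{aligned}
\end{equation}
are surjective. The kernel $L$ of the first map has dimension $\binom{N-1}{d-1}-(N-1)\ge2N$. Also $U\wedge h_0$ has dimension $N$, and it does not contain $g_0$, because its elements have square zero. We can therefore choose linear maps $\sigma_0,\tau_0\colon\Lambda^dU\to U$ such that
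\begin{itemize}
\item $\sigma_0(g_0)=0$ and $\tau_0(g_0)=e_1$,
\item $\sigma_0$ maps $U\wedge h_0$ onto $U$, and
\item $(\sigma_0,\tau_0)$ maps $L$ onto $U\oplus U/\C e_1$.
\end{itemize}

By Lemma \ref{free}, $\PGL(U)$ acts almost freely on $Y=\PP(\Lambda^{d-1}U)$. The bundle $\operatorname{Hom}(\Lambda^dU,U)\otimes\OO_Y(-1)$ is $\PGL(U)$-linearized, and $[h_0]$ is a general point of $Y$. Hence $\sigma_0$ and $\tau_0$ extend to invariant rational sections $\sigma$ and $\tau$. A general orbit of the translations has exactly one point with $\sigma_{[h]}(g)=0$. Thus $\M$ is birational to the quotient by $\PGL(U)$ of the irreducible variety of these points $([h],[g])$.

This variety has the equivariant rational map
\[
([h],[g])\mapsto([h],[\tau_{[h]}(g)])\in Y\times\PP U .
\]
Apply Proposition \ref{slice} to $U$ and the point $[h_0]$, and represent $s\in S$ by a vector $h_s$. As in \S\ref{ssec:general}, $\M$ is birational to the quotient by scalars of an irreducible open neighborhood of $([h_0],g_0)$ in the zero set of
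\[
h_sg^{m-1}=0,\qquad\sigma_s(g)=0,\qquad\tau_s(g)\equiv0\bmod\C e_1 .
\]
Let $\Phi_2=e_1\wedge h_sg^{m-1}$, and let $\Phi_1$ consist of all the other equations. This is a triangular system for the blocks $E_1,E_2,E_3$. The zero $([h_0],g_0)$ is regular by \eqref{eq:blocks} and the choice of $\sigma_0,\tau_0$. Lemma \ref{triangular} gives $\M\sim S\times\PP^D$ with
\[
D=\binom Nd-3N\ge\binom{N-1}2 .
\]
So $\M$ is rational by Proposition \ref{slice}.

\subsection{The case $(c,d,n)=(1,4,9)$}\label{ssec:nine}

We keep the description $\M\sim F/P$, now with $N=8$ and $m=2$. Identify $U$ with $\mathfrak{sl}_3$. The Cartan trivector $h$ has an open orbit in $\PP(\Lambda^3U)$, and its stabilizer has identity component $\PGL_3$ \cite{SK}. The stabilizer is then the normalizer $H=\operatorname{Aut}(\mathfrak{sl}_3)$ of this subgroup.

The equation $hg=0$ is linear in $g$. It defines a subspace of dimension $62$ in the $70$-dimensional space $\Lambda^4U$, and the nondegenerate quadratic form $g^2$ cannot vanish on it. Hence
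\[
\M\sim\PP T/H,\qquad T=\{g\mid hg=0\}/(U\wedge h).
\]
As a $\PGL_3$-representation, $\Lambda^4U$ is the sum of two copies of $U$ and two copies of the $27$-dimensional component of $S^2U$. So $T=T_1\oplus T_2$, where each $T_i$ is that component, up to a character of $H/\PGL_3$.

The group $\PGL_3$ acts almost freely on $\PP T_1$ \cite{GL}. A nontrivial general stabilizer in $H$ would therefore be generated by an outer involution. These involutions form a conjugacy class of dimension $5$, and their eigenspaces on $S^2U$ have dimensions $21$ and $15$. Since $5+20<26$, the action of $H$ on $\PP T_1$ is almost free.

Let $H$ act on $\mathfrak{sl}_3^{\oplus2}$ by simultaneous conjugation and transposition. This action is almost free as well, so Lemma \ref{noname} gives
\[
\PP T/H\sim(\PP T_1/H)\times\C^{27},\qquad
(\PP T_1/H)\times\C^{16}\sim(\mathfrak{sl}_3^{\oplus2}/H)\times\PP^{26}.
\]
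By \cite{Te}, the field of $\PGL_3$-invariants of a pair $(a,b)\in\mathfrak{sl}_3^{\oplus2}$ is a quadratic extension of the field generated by the eight algebraically independent traces of
\[
a^2,\ ab,\ b^2,\ a^3,\ a^2b,\ ab^2,\ b^3,\ a^2b^2 .
\]
Transposition fixes these traces and changes the sign of $\operatorname{tr}[a,b]^3$. Thus $\mathfrak{sl}_3^{\oplus2}/H$ is rational, and so is $\M$. This finishes the proof of Theorem \ref{main}.

\begin{thebibliography}{BBK}

\bibitem[BBB]{BBB} F.~Bogomolov, C.~B\"ohning, H.-C.~Graf von Bothmer, \emph{Linear bounds for levels of stable rationality}, arXiv:1102.4973.

\bibitem[BK]{BK} F.~A.~Bogomolov, P.~I.~Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985).

\bibitem[Bo]{Bo} C.~B\"ohning, \emph{The rationality problem in invariant theory}, arXiv:0904.0899.

\bibitem[BB]{BB} C.~B\"ohning, H.-C.~Graf von Bothmer, \emph{Rationality of the moduli spaces of plane curves of sufficiently large degree}, Invent. Math. \textbf{179} (2010).

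\bibitem[BBK]{BBK} C.~B\"ohning, H.-C.~Graf von Bothmer, J.~Kr\"oker, \emph{Rationality of moduli spaces of plane curves of small degree}, Experiment. Math. \textbf{18} (2009).

\bibitem[Do]{Do} I.~V.~Dolgachev, \emph{Rationality of fields of invariants}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 3--16.

\bibitem[GW]{GW} R.~Goodman, N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math. \textbf{255}, Springer, 2009.

\bibitem[Gr]{Gr} E.~L.~Grinberg, \emph{Radon transforms on higher rank Grassmannians}, J. Differential Geom. \textbf{24} (1986).

\bibitem[GL]{GL} R.~M.~Guralnick, R.~Lawther, \emph{Generic stabilizers in actions of simple algebraic groups I: modules and first Grassmannian varieties}, Mem. Amer. Math. Soc. \textbf{300} (2024).

\bibitem[Ka]{Ka} P.~I.~Katsylo, \emph{Rationality of the moduli spaces of hyperelliptic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984).

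\bibitem[Ku]{Ku} R.~S.~Kulkarni, \emph{On the Bianchi identities}, Math. Ann. \textbf{199} (1972).

\bibitem[Mi]{Mi} T.~Miyata, \emph{Invariants of certain groups I}, Nagoya Math. J. \textbf{41} (1971).

\bibitem[SK]{SK} M.~Sato, T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977).

\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{The rationality of some moduli spaces of plane curves}, Compositio Math. \textbf{67} (1988).

\bibitem[Te]{Te} Y.~Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[VE]{VE} E.~B.~Vinberg, A.~G.~Elashvili, \emph{A classification of the trivectors of nine-dimensional space}, Trudy Sem. Vektor. Tenzor. Anal. \textbf{18} (1978).

\end{thebibliography}

\end{document}
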